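# Bootstrapping after Cross-Validation over the Full Sparsity Range and without a Score Markup

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chetverikov and Sørensen (2025) set the penalty of an $\ell_1$-penalized M-estimator equal to a markup $c_0>1$ times a bootstrap quantile computed from cross-validated residuals. For an $s$-sparse parameter, their convergence rates require $s^2\ln p/n\to0$. We prove the same rates for the same estimator when $s\ln p/n\to0$. We also address their question of whether the markup is needed. Under regularity conditions met in all of their examples, $c_0=1$ gives the same rates, over the full sparsity range if $p$ is polynomial in $n$. Three counterexamples show that smaller markups can fail, that $c_0=1$ can fail under their assumptions alone, and that $c_0=1$ can fail once $\ln p$ grows like a power of $n$ above $1/3$.

## 1 Introduction

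An $\ell_1$-penalized estimator cannot be used without a rule for its penalty. For general convex losses, Chetverikov and Sørensen (2025, henceforth CS) provide such a rule, called bootstrapping after cross-validation (BCV). This paper studies how far the rule can be pushed.

Let $Z_i=(X_i,Y_i)$, $i\le n$, be independent copies of $Z=(X,Y)$, with $X\in\mathbb R^p$. Let $m(t,y)$ be convex in $t$. The target and the estimator are
$$\theta_0=\operatorname*{argmin}_{\theta\in\Theta}\mathrm E[m(X^\top\theta,Y)],\qquad \hat\theta(\lambda)\in\operatorname*{argmin}_{\theta\in\Theta}\big\{\mathbb E_n[m(X_i^\top\theta,Y_i)]+\lambda\|\theta\|_1\big\}.$$
BCV takes $\lambda$ to be $c_0$ times a bootstrap estimate of the $(1-\alpha)$-quantile of the sup-norm of the score.

Suppose that $\sum_j|\theta_{0,j}|^q\le s_q$, and put $\eta_*=\sqrt{\ln(pn)/n}$. The main result of CS, their Theorem 4.1, gives the $\ell_2$ rate $(s_q\eta_*^{2-q})^{1/2}$ and the $\ell_1$ rate $s_q\eta_*^{1-q}$. It requires $c_0>1$ and
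$$n^{1/r}B_ns_q\eta_*^{1-q}\to0,\qquad \frac{B_n^4s_q(\ln(pn))^{5-q/2}(\ln n)^2}{n^{1-q/2-4/r}}\to0,\qquad \frac{\tilde B_n^4\ln^7(pn)}{n}\to0, \tag{1.1}$$
where $r>4$, $B_n$ and $\tilde B_n$ come from moment bounds. The first condition forces $s_0\ll\sqrt n$ under exact sparsity, and it excludes $q=1$. CS also note that simulations are insensitive to $c_0$ near one, although the bounds blow up there. They single out this puzzle as a key open problem.

We obtain three results.

1. **The full sparsity range (Theorem 1).** Under tail conditions, the rates hold as soon as the $\ell_2$ rate tends to zero. In the setting of CS, the first and third conditions in (1.1) can simply be deleted. The markup may even be smaller than one if $c_0^2>1-\ln s/\ln(p/\alpha)$, where $s$ is the effective sparsity.
2. **No markup (Theorem 2).** If the risk is regular, both rates hold at $c_0=1$ with no logarithmic loss, provided $s\ln^3(p/\alpha)/n\to0$. For polynomial $p$, the two theorems together cover every $c_0\ge1$ over the full range.
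3. **Sharpness (Theorem 3).** The threshold for $c_0$ and the exponent $3$ cannot be improved, and the smoothness condition in Theorem 2 cannot be dropped.

Much of the related work concerns least squares. Bootstrap tuning appears in Chernozhukov, Chetverikov and Kato (2013) and in Lederer and Vogt (2021). The critical level $\sqrt{2\ln(p/s)/n}$ in the Gaussian linear model is studied by Bellec, Lecué and Tsybakov (2018) and by Bellec (2018). Lecué and Shang (2026) give sharp $\ell_2$ rates for diagonal Gaussian designs when the penalty is a large constant factor away from a critical value. Prediction bounds that need no markup go back to Koltchinskii, Lounici and Tsybakov (2011). These results do not give $\ell_1$ rates for general M-estimators at $c_0=1$.

We borrow several ideas. The comparison with a noiseless estimator is from van de Geer (2018), whose random-design result takes a markup of at least three. Truncating the loss to get one-sided curvature bounds is in the spirit of Negahban et al. (2012) and Mendelson (2018). That the union bound is nearly exact for weakly correlated Gaussian variables is a classical principle (Berman, 1964). Our treatment of cross-validation adapts the convexity argument of CS.

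Section 2 describes the examples, and Section 3 bounds the error for a generic penalty. Section 4 contains the results for BCV, and Section 5 the counterexamples. Proofs are in the appendices.

### Notation

The distribution of $Z$ may depend on $n$. We take $p\ge2$ and $\alpha=\alpha_n\to0$. Write $m'$ for the right derivative of $m$ in $t$, and set
$$U_\theta=m'(X^\top\theta,Y),\quad U=U_{\theta_0},\quad S=\mathbb E_n[U_iX_i],\quad \mathcal E(\theta)=\mathrm E[m(X^\top\theta,Y)-m(X^\top\theta_0,Y)],$$
$$\ell=\ln(p/\alpha),\quad \bar\ell=\ell+\ln n,\quad \eta=\sqrt{\ell/n},\quad s=s_q\eta^{-q},\quad \rho=\sqrt s\,\eta,\quad \bar\rho=\rho+\sqrt{\ln n/n}.$$
The rates of interest are
$$\|\hat\theta-\theta_0\|_2\lesssim_{\mathrm P}\rho,\qquad \|\hat\theta-\theta_0\|_1\lesssim_{\mathrm P}s\eta. \tag{R}$$
CS assume $\ell\lesssim\ln(pn)$, and then (R) implies their rates.

The constants $c,C>0$ depend only on the constants in the assumptions and may change between occurrences. Absolute values and positive parts of vectors are taken coordinatewise. We abbreviate "with probability approaching one" to w.p.a.1. As in CS, minimizers are assumed to exist, and the bounds hold uniformly over all of them.

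## 2 Examples

All of the main examples of CS belong to one of two classes.

**Example 1 (Lipschitz Derivative).** The function $m'(\cdot,y)$ is $C$-Lipschitz for every $y$. This covers least squares, binary and ordered logit and probit, expectile regression, and trimmed least squares.

**Example 2 (Bounded Derivative).** We have $|m'|\le C$, and $t\mapsto\mathrm E[m'(t,Y)\mid X]$ is $C$-Lipschitz. This covers quantile regression and trimmed least absolute deviations when the relevant conditional densities are bounded.

Theorem 1 does not require the loss to be in either class.

## 3 Bounds on Estimation Error

The first assumption is taken from CS, with one change: we ask $\Theta$ to contain a ball of fixed radius. Their examples all have $\Theta=\mathbb R^p$.

**Assumption 1 (Model).** There are constants $r_0,c_M,c_L,C_L\in(0,\infty)$ and $q\in[0,1]$ such that:

(a) $\Theta$ is convex and contains $\mathcal B=\{\theta:\|\theta-\theta_0\|_2\le r_0\}$. For each $\theta\in\Theta$, $m(X^\top\theta,Y)$ is integrable and $m(\cdot,Y)$ is almost surely differentiable at $X^\top\theta$.

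(b) For $\theta\in\mathcal B$, we have $\mathcal E(\theta)\ge c_M\|\theta-\theta_0\|_2^2$ and $\mathrm E[(m(X^\top\theta,Y)-m(X^\top\theta_0,Y))^2]\le C_L^2\|\theta-\theta_0\|_2^2$.

(c) The map $t\mapsto m(X^\top\theta_0+t,Y)$ is $L$-Lipschitz on $[-c_L,c_L]$, where $L=L(Z)\ge1$ and $\max_j\mathrm E[L^2X_j^2]\le C_L^2$.

(d) $\sum_j|\theta_{0,j}|^q\le s_q$, where $s_q\ge1$.

**Assumption 2 (Tails).** There are non-random sets $\mathcal G=\mathcal G_n$ and numbers $b=b_n$, with $b^2\bar\ell/n\to0$, such that:

(a) $n\mathrm P(Z\notin\mathcal G)\to0$, $L\|X\|_\infty\le b$ on $\mathcal G$, and $\min_j\mathrm E[U^2X_j^21_{\mathcal G}]\ge c$.

(b) With $\mathcal G_\theta=\mathcal G\cap\{|U_\theta-U|\,\|X\|_\infty\le b\}$, for each fixed $A$ and uniformly over $\|\theta-\theta_0\|_2\le A\bar\rho$,
$$\max_j\mathrm E\big[|U_\theta^2-U^2|X_j^21_{\mathcal G}\big]\to0,\qquad (n\ln n)\,\mathrm P(Z\in\mathcal G\setminus\mathcal G_\theta)\to0.$$

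Appendix A shows that the hypotheses of CS imply Assumption 2, using only the second condition in (1.1). In their examples it also follows from $\rho\to0$ and a moment condition that does not involve the sparsity.

The next result does not require the penalty to dominate the score. It asks only that the excess be small in $\ell_2$ norm. Define the non-negative remainder
$$\hat R(\delta)=\mathbb E_n\big[m(X_i^\top(\theta_0+\delta),Y_i)-m(X_i^\top\theta_0,Y_i)\big]-S^\top\delta .$$

**Proposition 1 (Error Bounds for a Generic Penalty).** *Let Assumptions 1 and 2 hold, and let $\rho\to0$. Suppose that a non-random $\lambda_0\ge0$ satisfies $\|(|S|-\lambda_0)_+\|_2\lesssim_{\mathrm P}\rho$, and that $\lambda_0+c\eta\le\lambda\le C\eta$ w.p.a.1. Then $\hat\theta=\hat\theta(\lambda)$ satisfies (R), and $\mathcal E(\hat\theta)+\hat R(\hat\theta-\theta_0)\lesssim_{\mathrm P}\rho^2$.*

## 4 Bootstrapping after Cross-Validation

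### 4.1 Locating the Penalty Level

We use the procedure of CS unchanged. Split the sample into folds $I_1,\dots,I_K$, and let $\hat\theta_k(\lambda)$ be the estimator computed from the data outside $I_k$. Let $\hat\lambda^{\rm cv}$ minimize $\sum_k\sum_{i\in I_k}m(X_i^\top\hat\theta_k(\lambda),Y_i)$ over a grid $\Lambda$. For $i\in I_k$, put $\hat U_i=m'(X_i^\top\hat\theta_k(\hat\lambda^{\rm cv}),Y_i)$.

Let $\hat t$ be the $(1-\alpha)$-quantile, given the data, of $\|n^{-1/2}\sum_ie_i\hat U_iX_i\|_\infty$, where the $e_i$ are independent standard normal variables. The BCV estimator is
$$\hat\theta=\hat\theta(\hat\lambda),\qquad \hat\lambda=c_0\hat t/\sqrt n.$$
We allow the non-random markup $c_0$ to vary with $n$ in a compact subset of $(0,\infty)$.

**Assumption 3 (Folds and Grid).** $K\ge2$ is fixed and $\min_k|I_k|\ge c_Dn$. The grid is $\Lambda=\{C_\Lambda a^k:k=0,1,\dots,\ a^k\ge c_\Lambda/n\}$. Here $a\in(0,1)$ and $c_D,c_\Lambda,C_\Lambda>0$ are constants.

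The following assumption is needed only for the finer results.

**Assumption 4 (Regular Risk).** (a) $\mathrm E[(X^\top v)^4]\le C\|v\|_2^4$ for all $v$. (b) The loss is as in Example 1 or Example 2. (c) $\mathcal E(\theta)-c\|\theta\|_2^2$ is convex on $\mathcal B$.

Let $\Gamma=\mathrm E[U^2XX^\top1_{\mathcal G}]$ and $\sigma_j^2=\Gamma_{jj}$, and let $\bar\Phi$ be the standard normal tail function. Define the Bonferroni level $t_n\asymp\sqrt\ell$ by
$$\sum_{j=1}^p2\bar\Phi(t_n/\sigma_j)=\alpha .$$

**Lemma 1 (Location of the Bootstrap Quantile).** *Under Assumptions 1–3 and $\rho\to0$, we have $\hat t/t_n\to_{\mathrm P}1$. Suppose in addition that Assumption 4 holds and*
$$s\ell^3/n\to0,\qquad b^2\ell^2\bar\ell/n\to0. \tag{4.1}$$
*Then $|\hat t-t_n|\le C/\sqrt\ell$ w.p.a.1.*

### 4.2 Convergence Rates

**Theorem 1 (Convergence Rates: Full Sparsity Range).** *Let Assumptions 1–3 hold, let $\rho\to0$, and suppose that*
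$$\liminf_{n\to\infty}\Big(c_0^2+\frac{\ln s}{\ell}\Big)>1. \tag{4.2}$$
*Then the BCV estimator satisfies (R). In particular, (R) holds for every constant $c_0>1$.*

**Remark 1 (Comparison with CS).** By Lemma A.1, Theorem 1 contains CS Theorem 4.1 whenever $\Theta$ contains a fixed ball around $\theta_0$. It covers $q=1$ without a globally Lipschitz loss. As an illustration, take the logit model under their low-level conditions, with bounded regressors and $q=0$. Then $b=O(1)$, and the only growth condition is $s\ln(p/\alpha)/n\to0$. CS need both $s^2\ln(pn)/n\to0$ and $\ln^7(pn)/n\to0$.

**Remark 2 (Optimality).** If $s\le p^{1-c}$ and $\ell\asymp\ln p$, then $\rho$ is the minimax $\ell_2$ rate in the Gaussian linear model (Raskutti, Wainwright and Yu, 2011). In that case $\rho\to0$ is necessary for uniform consistency.

The post-BCV estimator minimizes the unpenalized criterion over vectors supported on $\operatorname{supp}(\hat\theta)$. CS Theorem 4.2 loses the factors $\sqrt{\ln(pn)}$ and $\ln(pn)$ in its $\ell_2$ and $\ell_1$ rates. These losses can be removed.

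**Corollary 1 (Post-Penalized Estimator).** *In the setting of Theorem 1, let the loss be as in Example 1. Suppose there is a constant $C$ such that, for every fixed $A$, w.p.a.1 we have $\mathbb E_n[(X_i^\top v)^2]\le C\|v\|_2^2$ for all $v$ with $\|v\|_0\le As$. Then $\|\hat\theta\|_0\lesssim_{\mathrm P}s$, and the post-BCV estimator satisfies (R).*

For sub-Gaussian $X$, the eigenvalue condition follows from $\rho\to0$ by the usual net argument. It also holds under the hypotheses of CS Theorem 4.2, by Step 2 in the proof of their Lemma C.4.

### 4.3 Removing the Markup

Condition (4.2) leaves out the case $c_0=1$ with $\ln s=o(\ell)$. To treat it, put $\lambda_n=c_0t_n/\sqrt n$, and let $\bar\theta$ minimize $\mathcal E(\theta)+\lambda_n\|\theta\|_1$ over $\Theta$.

**Theorem 2 (Convergence Rates: No Markup).** *Let Assumptions 1–4 and (4.1) hold, and let $c_0\ge1$. Then the BCV estimator satisfies (R), and $\|\hat\theta-\bar\theta\|_2\lesssim_{\mathrm P}\sqrt{s/n}$. Moreover, if $\hat\theta^{(1)}$ is the BCV estimator with markup one, then*
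$$\|\hat\theta-\hat\theta^{(1)}\|_2\lesssim_{\mathrm P}\sqrt{s/n}+(c_0-1)\rho. \tag{4.3}$$

Since $\sqrt{s/n}=o(\rho)$, the bound (4.3) explains the insensitivity that CS observe near $c_0=1$.

**Remark 3 (Why No Markup Is Needed).** The score exceeds $(1-1/\ell)\hat\lambda$ by very little, so the penalty has a built-in relative slack of order $1/\ell$. The usual cone argument would pay a factor $\ell$ for so small a slack. However, the squared distance from $\hat\theta$ to $\bar\theta$ is smaller than $\rho^2$ by the same factor. Centering at $\bar\theta$ makes the two factors cancel.

**Corollary 2 (Polynomial Dimension).** *Let Assumptions 1–4 hold with $\ell\lesssim\ln n$ and $b^2\ln^3n/n\to0$. Then (R) holds for every $c_0\ge1$ whenever $\rho\to0$.*

In every example of CS Corollary A.1, under its conditions on the model, Corollary 2 applies when $\ell\lesssim\ln n$ and $n^{4/r}B_n^4\ln^7n/n\to0$. See Lemma A.1.

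## 5 Sharpness

One might hope that (R) holds at $c_0=1$ under Assumptions 1–3 and $\rho\to0$ alone. Parts (ii) and (iii) below disprove this.

**Theorem 3 (Counterexamples).** *Let $\Theta=\mathbb R^p$, $q=0$ and $\alpha=1/\ln n$. Each sequence of models below satisfies Assumptions 1–3 and $\rho\to0$.*

*(i) Take the linear model with independent standard normal regressors and noise, $p=\lfloor n^{1/4}\rfloor$, and any $s$-sparse $\theta_0$. If $c_0$ is constant and $\limsup(c_0^2+\ln s/\ell)<1$, then $\|\hat\theta-\theta_0\|_2/\rho\to_{\mathrm P}\infty$.*

*(ii) There are models with $s=1$ for which $\|\hat\theta-\theta_0\|_1/\eta_*\to_{\mathrm P}\infty$ at $c_0=1$. They satisfy all hypotheses of CS Theorem 4.1 except $c_0>1$, and all hypotheses of Theorem 2 except Assumption 4(b).*

*(iii) For every $\beta\in(1/3,1)$, there are models with $s=1$, $b=O(1)$ and $p=\lceil\exp(n^\beta)\rceil$ that satisfy Assumption 4, and for which $\|\hat\theta-\theta_0\|_1/\eta\to_{\mathrm P}\infty$ at $c_0=1$.*

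Theorem 2 covers $\beta<1/3$ in part (iii), so the exponent $3$ in (4.1) is sharp. We do not know whether the dependence on $s$ in (4.1) is sharp, or whether Assumption 4(c) is necessary. We also do not treat the post-BCV estimator when (4.2) fails.

## Appendix A. Verification of High-Level Assumptions

Besides what is listed in Assumptions 1 and 3, CS Assumptions 3.1–3.6 and 4.1–4.3 include
$$\mathrm E[(L\|X\|_\infty)^r]\le B_n^r,\qquad \min_j\mathrm E[U^2X_j^2]\ge c,\qquad \mathrm E[(U_\theta-U)^2]\le C\|\theta-\theta_0\|_2\ \text{ near }\theta_0. \tag{A.1}$$
Put $G_n=n^{1/r}B_n$.

**Lemma A.1.** *Let Assumption 1 and (A.1) hold.*

*(i) If $\ell\lesssim\ln(pn)$ and the second condition in (1.1) holds, then $\rho\to0$ and Assumption 2 holds.*

*(ii) If Assumptions 4(a) and 4(b) hold, $\rho\to0$ and $G_n^4\bar\ell^2\ln n/n\to0$, then Assumption 2 holds with $b=a_nG_n(n\ln n)^{1/4}$, for any $a_n\to\infty$ sufficiently slowly.*

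*(iii) Under the conditions on the model in CS Corollary A.1, each of their examples satisfies Assumption 4.*

**Lemma A.2.** *Let Assumptions 1, 4(a) and 4(b) hold. Let $t_1,t_2$ be functions of $X$ with $L^4$ norms at most one, and put $m_k'=m'(X^\top\theta_0+t_k,Y)$. Then $\mathrm E[|m_1'-m_2'|\mid X]\le C|t_1-t_2|$, and*
$$\mathrm E\big[|m_1'-m_2'|(|m_1'|+|m_2'|)(X^\top v)^2\big]\le C\|t_1-t_2\|_{L^4}\|v\|_2^2 .$$
*In particular, $\max_j\mathrm E[|U_\theta^2-U^2|X_j^2]\le C\|\theta-\theta_0\|_2$ near $\theta_0$.*

*Proof of Lemma A.1.* In both (i) and (ii) we will have $B_n^2=o(\sqrt n)$ and $n\mathrm P(\mathcal G^c)\to0$. Then $\mathrm E[U^2X_j^21_{\mathcal G^c}]\le B_n^2\mathrm P(\mathcal G^c)^{1/2}\to0$, which gives the variance bound in Assumption 2(a).

(i) The condition implies $G_n^2\bar\rho\,\bar\ell^2\ln n\to0$. Since $\bar\rho\ge n^{-1/2}$, it also implies $G_n^2\bar\ell^2=o(\sqrt n)$. Take $\mathcal G=\{L\|X\|_\infty\le G_n\bar\ell^{1/4}\}$ and $b^2=n\bar\ell^{-3/2}$. Markov's inequality gives $n\mathrm P(\mathcal G^c)\to0$.

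For $\|\theta-\theta_0\|_2\le A\bar\rho$, put $x=\mathrm E[(U_\theta-U)^2\|X\|_\infty^21_{\mathcal G}]$. By (A.1), $x\lesssim G_n^2\bar\ell^{1/2}\bar\rho$. The two quantities in Assumption 2(b) are at most $x+2C_L\sqrt x$ and $xn\ln n/b^2$. Both tend to zero.

(ii) Take $\mathcal G=\{L\|X\|_\infty\le a_nG_n\}$. Lemma A.2 gives the first limit in Assumption 2(b). In Example 2, $\mathcal G_\theta=\mathcal G$ for large $n$. In Example 1, Assumption 4(a) gives
$$(n\ln n)\mathrm P(\mathcal G\setminus\mathcal G_\theta)\le(n\ln n)\mathrm P\big(C|X^\top(\theta-\theta_0)|>(n\ln n)^{1/4}\big)\lesssim\bar\rho^4\to0 .$$

(iii) The corollary assumes $\mathrm E[(X^\top v)^2]\ge c_{ev}\|v\|_2^2$ and $\mathrm E[(X^\top v)^4]\le C_{ev}^2\|v\|_2^4$, so 4(a) holds. The derivative calculations in CS Appendix A.2 give 4(b).

For 4(c), let $f(t,x)=\mathrm E[m(t,Y)\mid X=x]$. The proof of CS Lemma A.1 shows that, for a constant $c_f>0$ and all $\theta$ in a fixed ball around $\theta_0$,
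$$\mathrm P\big(f''(X^\top\theta,X)<4c_f\big)\le(c_{ev}/2C_{ev})^2.$$
Here $f''(\cdot,x)$ is set to $4c_f$ on the Lebesgue null set where it does not exist. By Cauchy–Schwarz, $\mathrm E[f''(X^\top\theta,X)(X^\top v)^2]\ge2c_fc_{ev}\|v\|_2^2$. Integrating along segments gives 4(c). ∎

*Proof of Lemma A.2.* The first bound holds because $m'(\cdot,Y)$ is monotone and its conditional mean is Lipschitz. In Example 2, the second bound follows by conditioning on $X$ and applying Hölder's inequality. In Example 1, $|m_k'|\le|U|+C|t_k|$, so $\|m_k'X^\top v\|_{L^2}\le C\|v\|_2$ by Lemma B.1 below. Now apply Hölder's inequality with exponents $(4,2,4)$. ∎

## Appendix B. Proofs for Statements in Main Text

### B.1 Proofs for Section 3

We state two lemmas, deduce Proposition 1, and then prove the lemmas. Both lemmas hold under the assumptions of the proposition.

**Lemma B.1 (Gradient).** *If $\|\theta-\theta_0\|_2\le r_0/2$, then $\nabla\mathcal E(\theta)=\mathrm E[U_\theta X]$ and $\mathrm E[(U_\theta X^\top v)^2]\le C\|v\|_2^2$. Hence $\mathrm E[UX]=0$, $\|\Gamma\|_{\rm op}\le C$, and $\|\mathrm E[U_\theta X1_D]\|_2\le C\mathrm P(D)^{1/2}$ for every event $D$.*

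**Lemma B.2 (Curvature).** *For large $n$ and each $w>0$, there is a random $\Xi(w)\ge0$ with $\mathrm E[\Xi(w)]\le C\eta w$ such that*
$$\hat R(\delta)\ge\tfrac12\mathcal E(\theta_0+\delta)-\rho\|\delta\|_2-\Xi(w)\qquad\text{whenever }\|\delta\|_2\le r_0/2,\ \|\delta\|_1\le w .$$

*Proof of Proposition 1.* The set $T=\{j:|\theta_{0,j}|>\eta\}$ satisfies $|T|\le s$ and $\|\theta_{0,T^c}\|_1\le s\eta$. Hence
$$\|\theta_0+\delta\|_1-\|\theta_0\|_1\ge\|\delta\|_1-2\sqrt s\|\delta\|_2-2s\eta. \tag{B.1}$$
Also $S^\top\delta\ge-\lambda_0\|\delta\|_1-\|(|S|-\lambda_0)_+\|_2\|\delta\|_2$.

Let $F(\delta)$ be the penalized criterion at $\theta_0+\delta$ minus its value at $\theta_0$. Given $\varepsilon>0$, there is a constant $A_1$ such that, with probability at least $1-\varepsilon$ for large $n$,
$$F(\delta)\ge\hat R(\delta)+c\eta\|\delta\|_1-A_1\rho\|\delta\|_2-A_1\rho^2\quad\text{for all }\delta. \tag{B.2}$$
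For $A\ge1$, let $u=A\rho$ and $w=3A_1A\rho^2/(c\eta)$. With probability at least $1-\varepsilon$, we have $\Xi(w)\le CA_1A\rho^2/\varepsilon$. On both events, consider the boundary of $\{\|\delta\|_2\le u,\ \|\delta\|_1\le w\}$.

- If $\|\delta\|_1=w$, then (B.2) and $\hat R\ge0$ give $F(\delta)>0$.
- If $\|\delta\|_2=u$, then Lemma B.2 gives $F(\delta)\ge(c_MA^2/2-CA(1+A_1)/\varepsilon)\rho^2$. This is positive for large $A$.

Since $F$ is convex and $F(0)=0$, every minimizer $\hat\delta$ lies inside this set. This proves (R), because $\rho^2/\eta=s\eta$. Next, $F(\hat\delta)\le0$ and (B.2) give $\hat R(\hat\delta)\lesssim_{\mathrm P}\rho^2$. Lemma B.2 then bounds $\mathcal E(\hat\theta)$. ∎

*Proof of Lemma B.1.* Let $\|v\|_2=1$. By convexity, the difference quotients of $t\mapsto m(X^\top(\theta+tv),Y)$ at zero, for $|t|\le r_0/2$, lie between those at $t=\pm r_0/2$. The latter have $L^2$ norm at most $3C_L$, by Assumption 1(b). The quotients converge almost surely to $U_\theta X^\top v$. Dominated convergence and Cauchy–Schwarz give the claims. ∎

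*Proof of Lemma B.2.* Let $D(t)=m'(X^\top\theta_0+t,Y)-U$ and $R(t)=\int_0^tD$. For $M\ge0$, define $R_M$ in the same way with $D$ clipped to $[-M,M]$. Then $0\le R_M\le R$, and $R_M$ is $M$-Lipschitz. Take $M=A_0L1_{\mathcal G}$ for a constant $A_0\ge2$.

Suppose that $Z\in\mathcal G$ and $R_M(t)<R(t)$. Then $|D|>M$ somewhere strictly between $0$ and $t$. Since $|D|\le2L$ on $(-c_L,c_L)$, we have $|t|\ge c_L$. By monotonicity, $|D|>A_0$ between $t$ and $2t$, so $R(2t)\ge A_0c_L$. Therefore, for all $t$,
$$R(t)-R_M(t)\le R(t)1_{\mathcal G^c}+R(t)R(2t)/(A_0c_L).$$
By Assumption 1(b) and Lemma B.1, $\mathrm E[R(X^\top\delta)]=\mathcal E(\theta_0+\delta)$ and $\mathrm E[R(X^\top\delta)^2]\le C\|\delta\|_2^2$ for $\|\delta\|_2\le r_0$. For $\|\delta\|_2\le r_0/2$, Cauchy–Schwarz now gives
$$\mathrm E[R_M(X^\top\delta)]\ge\mathcal E(\theta_0+\delta)-o(n^{-1/2})\|\delta\|_2-C\|\delta\|_2^2/A_0 .$$
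Choose $A_0$ so that $C/A_0\le c_M/2$. Put $\Xi(w)=\sup_{\|\delta\|_1\le w}(\mathrm E-\mathbb E_n)[R_M(X^\top\delta)]$. With Rademacher variables $\epsilon_i$, Lemmas C.2 and C.1 give
$$\mathrm E[\Xi(w)]\le2w\,\mathrm E\|\mathbb E_n[\epsilon_iM_iX_i]\|_\infty\le C\eta w.$$
Since $\hat R(\delta)\ge\mathbb E_n[R_M(X_i^\top\delta)]$, the lemma follows. ∎

### B.2 Proofs for Section 4.1

We will use the following decomposition. Let $\zeta=UX1_{\mathcal G}-\mathrm E[UX1_{\mathcal G}]$. All $Z_i$ lie in $\mathcal G$ w.p.a.1, and then
$$S=\mathbb E_n[\zeta_i]-\mathrm E[UX1_{\mathcal G^c}],\qquad \|\mathrm E[UX1_{\mathcal G^c}]\|_2=o(n^{-1/2}). \tag{B.3}$$

*Proof of Lemma 1.* **Step 1: the cross-validated fits.** By (B.3) and Lemma C.1, each training-sample score has sup-norm at most $C\eta$ w.p.a.1. For large $n$, the grid contains a point $\lambda_*\in[2C\eta,2C\eta/a]$. Put $\delta_{k,\lambda}=\hat\theta_k(\lambda)-\theta_0$. The training samples have size of order $n$, so Proposition 1 applies to them and gives
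$$\|\delta_{k,\lambda_*}\|_2^2+\mathcal E(\theta_0+\delta_{k,\lambda_*})\lesssim_{\mathrm P}\rho^2 .$$

Let $Q_k(\delta)$ be the average over $I_k$ of $m(X_i^\top(\theta_0+\delta),Y_i)-m(X_i^\top\theta_0,Y_i)$. Write $\delta^\circ=\delta\min(1,r_0/\|\delta\|_2)$, and define
$$\nu=\max_{k,\lambda}\frac{|Q_k(\delta_{k,\lambda}^\circ)-\mathcal E(\theta_0+\delta_{k,\lambda}^\circ)|}{\|\delta^\circ_{k,\lambda}\|_2},$$
with $0/0=0$. Conditioning on the training samples and using $|\Lambda|\lesssim\ln n$, we get $\mathrm E[\nu^2]\lesssim\ln n/n$.

On the event $\nu<c_Mr_0$, every $\delta=\delta_{k,\lambda}$ satisfies
$$Q_k(\delta)\ge Q_k(\delta^\circ)\ge\tfrac12c_M\|\delta^\circ\|_2^2-\nu^2/(2c_M).$$
The first inequality holds by convexity, since $Q_k(\delta^\circ)>0$ when $\delta\ne\delta^\circ$. On the other hand, $Q_k(\delta_{k,\lambda_*})\le C'\bar\rho^2$ with $C'=O_{\mathrm P}(1)$. Comparing the validation losses at $\hat\lambda^{\rm cv}$ and $\lambda_*$ gives
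$$\max_k\|\delta_{k,\hat\lambda^{\rm cv}}\|_2\lesssim_{\mathrm P}\bar\rho. \tag{B.4}$$

**Step 2: the bootstrap covariance.** Let $\hat\Gamma=\mathbb E_n[\hat U_i^2X_iX_i^\top]$ and $\Delta=\max_{j,j'}|\hat\Gamma_{jj'}-\Gamma_{jj'}|$. Fix $A$, and let $\omega(A)$ be the supremum of $\max_j\mathrm E[|U_\theta^2-U^2|X_j^21_{\mathcal G}]$ over $\|\theta-\theta_0\|_2\le A\bar\rho$.

Consider the pairs $(k,\lambda)$ for which $\theta=\hat\theta_k(\lambda)$ lies in this ball, and condition on the corresponding training sample. By Assumption 2 and a union bound, w.p.a.1 we have $Z_i\in\mathcal G_\theta$ for all such pairs and all $i\in I_k$.

The variables $U_\theta^2X_jX_{j'}1_{\mathcal G_\theta}$ are bounded by $4b^2$ and have variance at most $Cb^2$. Their means differ from $\Gamma_{jj'}$ by at most $\omega(A)+o(b^2/n)$. Apply Bernstein's inequality with a union bound over $(k,\lambda,j,j')$. Together with (B.4), this shows that for each $\varepsilon>0$ there is an $A$ such that
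$$\Delta\le\omega(A)+Cb\sqrt{\bar\ell/n}$$
with probability at least $1-\varepsilon-o(1)$.

Thus $\Delta\to_{\mathrm P}0$. Under Assumption 4, Lemma A.2 gives $\omega(A)\lesssim\bar\rho$, and then (4.1) gives $\Delta\ell\to_{\mathrm P}0$. Both claims now follow from Lemma C.3. ∎

### B.3 Proofs for Section 4.2

Let $\Psi(t)=\sum_j\exp(-t^2/(2\sigma_j^2))$. By Mills' ratio,
$$\Psi(t_n)\le C\alpha\sqrt\ell. \tag{B.5}$$

*Proof of Theorem 1.* Passing to subsequences, assume that $c_0\to c_*$ and $\ln s/\ell\to d\in[0,\infty]$. Choose $\gamma\in(0,c_*)$ with $\gamma^2+d>1$, and put $\lambda_0=\gamma t_n/\sqrt n$. By Lemma 1, $\lambda_0+c\eta\le\hat\lambda\le C\eta$ w.p.a.1. Since $b\eta\to0$, Lemma C.1 gives
$$n\,\mathrm E\|(|\mathbb E_n[\zeta_i]|-\lambda_0)_+\|_2^2\le e^{o(\ell)}\Psi(\gamma t_n).$$
If $\gamma>1$, then $\Psi(\gamma t_n)\le e^{-c\ell}\Psi(t_n)$. If $\gamma\le1$, Hölder's inequality gives $\Psi(\gamma t_n)\le p^{1-\gamma^2}\Psi(t_n)^{\gamma^2}$. In either case, (B.5) shows that the displayed quantity is $o(s)$. By (B.3), Proposition 1 applies. ∎

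*Proof of Corollary 1.* Take $\lambda_0$ as in the last proof, with $\hat\lambda\ge\lambda_0+2c\eta$. Let $\hat T=\operatorname{supp}(\hat\theta)$ and $J_0=\{j:|S_j|>\lambda_0+c\eta\}$. The bound on $\|(|S|-\lambda_0)_+\|_2$ gives $|J_0|\lesssim_{\mathrm P}s$.

Put $D_i=m'(X_i^\top\hat\theta,Y_i)-U_i$. The first-order conditions give $|\mathbb E_n[D_iX_{ij}]|\ge c\eta$ for $j\in\hat T\setminus J_0$. Because $m'$ is Lipschitz, $D(t)^2\le CR(t)$, so $\mathbb E_n[D_i^2]\le C\hat R(\hat\theta-\theta_0)\lesssim_{\mathrm P}\rho^2$. For any $J\subseteq\hat T\setminus J_0$ with $|J|\le As$, the eigenvalue condition gives
$$|J|c^2\eta^2\le C\,\mathbb E_n[D_i^2].$$
For large $A$, this rules out $|J|=\lfloor As\rfloor$ with probability arbitrarily close to one. Hence $|\hat T|\lesssim_{\mathrm P}s$.

Now let $\theta_0+\delta$ lie on the segment from $\hat\theta$ to the refitted estimator. By convexity, its empirical loss is at most that of $\hat\theta$. Therefore
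$$\hat R(\delta)\le\hat\lambda\|\hat\theta-\theta_0\|_1+\|S\|_\infty\|\delta\|_1,\qquad \|\delta\|_1\le(|\hat T|+s)^{1/2}\|\delta\|_2+s\eta .$$
Suppose that some such point has $\|\delta\|_2=A\rho$. Since $\|S\|_\infty\lesssim_{\mathrm P}\eta$, Lemma B.2 gives $c_MA^2\rho^2/2\le C_\varepsilon A\rho^2$ outside an event of probability $\varepsilon$, with $C_\varepsilon$ independent of $A$. This is false for large $A$. The $\ell_2$ rate follows, and the last display then gives the $\ell_1$ rate. ∎

### B.4 Proofs for Section 4.3

*Proof of Theorem 2.* Put $\kappa=1/\sqrt{n\ell}$. By Lemma 1, $|\hat\lambda-\lambda_n|\le C_1\kappa$ w.p.a.1.

**Step 1: the noiseless estimator.** First minimize $\mathcal E+\lambda_n\|\cdot\|_1$ over $\mathcal B$. By (B.1) and Assumption 1(b), the minimizer satisfies
$$\|\bar\theta-\theta_0\|_2\le C\rho,\qquad\|\bar\theta-\theta_0\|_1\le Cs\eta. \tag{B.6}$$
It is thus interior to $\mathcal B$, and so it is the global minimizer. It is unique by Assumption 4(c).

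Let $g=\nabla\mathcal E(\bar\theta)=\mathrm E[(U_{\bar\theta}-U)X]$. Lemma A.2 gives $\|g\|_2\le C\rho$. The first-order conditions give $\|g\|_\infty\le\lambda_n$, with $g_j=-\lambda_n\operatorname{sign}(\bar\theta_j)$ on the support of $\bar\theta$. Consequently,
$$g^\top h+\lambda_n(\|\bar\theta+h\|_1-\|\bar\theta\|_1)\ge\sum_j(\lambda_n-|g_j|)|h_j|. \tag{B.7}$$
Partition the coordinates into
$$J_1=\{j:|g_j|>\lambda_n/2\},\qquad J_2=\{j:\kappa<|g_j|\le\lambda_n/2\},\qquad J_3=\{j:|g_j|\le\kappa\}.$$
The bound on $\|g\|_2$ gives $|J_1|\le Cs$ and $|J_2|\le Cs\ell^2$.

**Step 2: truncation.** Let $u=A\sqrt{s/n}$ and $\tau=A_0u$, with constants $A$ and $A_0$ chosen below. Define
$$\mathcal G'=\mathcal G_{\bar\theta},\qquad \bar U=U_{\bar\theta}1_{\mathcal G'},\qquad m_\pm=m'(X^\top\bar\theta\pm\tau,Y),\qquad H=|m_+|+|m_-|,$$
$$M=(m_+-m_-)1_{\mathcal G'}1\{|X^\top(\bar\theta-\theta_0)|\le c_L/2\}.$$
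Then $n\mathrm P(Z\notin\mathcal G')\to0$, $\max(M,|\bar U|)\le H$ and $\|\bar UX\|_\infty\le2b$. For large $n$, we have $H\|X\|_\infty\le2b$ wherever $M>0$. By Lemma A.2,
$$\mathrm E[MH(X^\top v)^2]\le C\tau\|v\|_2^2,\qquad\mathrm E[\bar U^2X_j^2]\le\sigma_j^2+C\rho. \tag{B.8}$$

Define $\bar R$ and $\bar R_M$ as in the proof of Lemma B.2, with $\bar\theta$ in place of $\theta_0$. Let $\|h\|_2=u$. Assumption 4(c) gives $\mathrm E[\bar R(X^\top h)]\ge cu^2$. Lemma A.2 gives
$$\mathrm E[\bar R(X^\top h)\mid X]\le C(X^\top h)^2,\qquad \mathrm E[\bar R(X^\top h)^2]\le Cu^2.$$
The values $\bar R(X^\top h)$ and $\bar R_M(X^\top h)$ agree unless $|X^\top h|>\tau$, or $|X^\top(\bar\theta-\theta_0)|>c_L/2$, or $Z\notin\mathcal G'$. By Cauchy–Schwarz and Assumption 4(a), their expected difference is at most
$$Cu^2(A_0^{-2}+\rho^2)+o(un^{-1/2}).$$
Fix $A_0$ large, independently of $A$. Then, for large $n$,
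$$\mathrm E[\bar R_M(X^\top h)]\ge cu^2/2\qquad\text{when }\|h\|_2=u. \tag{B.9}$$

Put $f(h)=\bar UX^\top h+\bar R_M(X^\top h)$ and $\nu_j=\lambda_n-|g_j|-(C_1+1)\kappa$, and let
$$\Xi=\sup_{\|h\|_2\le u}\Big\{(\mathrm E-\mathbb E_n)[f(h)]-\sum_j\nu_j|h_j|\Big\}\ge0 .$$
Let $F(h)$ now denote the penalized criterion at $\bar\theta+h$ minus its value at $\bar\theta$. All $Z_i$ lie in $\mathcal G'$ w.p.a.1, and $\|\mathrm E[\bar UX]-g\|_2=o(n^{-1/2})$ by Lemma B.1. By (B.7), w.p.a.1,
$$F(h)\ge\mathrm E[\bar R_M(X^\top h)]+\kappa\|h\|_1-\Xi-un^{-1/2}\qquad\text{for all }\|h\|_2\le u. \tag{B.10}$$

**Step 3: reduction to a linear process.** Symmetrizing all of $f$ would multiply the score by two, which we cannot afford. We therefore symmetrize only a small random subsample.

Given the data, draw independent Bernoulli variables $\chi_i$ with success probability $\pi_i=M_i/H_i$, where $0/0=0$. On $\{\chi=1\}$, define $\psi(t)=\bar Ut+\bar R_M(t)/\pi$. This function is $2H$-Lipschitz and vanishes at zero. The variable
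$$\tilde f(h)=(1-\chi)\bar UX^\top h+\chi\psi(X^\top h)$$
has conditional mean $f(h)$ given $Z$. By Jensen's inequality, replacing $f$ by $\tilde f$ can only increase $\mathrm E[\Xi]$.

Let $\bar\pi=\mathrm P(\chi=1)$, and let $\mathrm E_1$ be the expectation given $\chi=1$. (If $\bar\pi=0$, the terms involving $\psi$ are absent.) Then
$$(\mathrm E-\mathbb E_n)[\chi\psi]=\mathbb E_n\big[\chi_i(\mathrm E_1[\psi]-\psi_i)\big]+(\bar\pi-\mathbb E_n[\chi_i])\,\mathrm E_1[\psi].$$
We have $\mathrm E|\bar\pi-\mathbb E_n[\chi_i]|\le\sqrt{\bar\pi/n}$. By (B.8),
$$(\mathrm E_1[\psi(X^\top h)])^2\le4\mathrm E[MH(X^\top h)^2]/\bar\pi\le C\tau u^2/\bar\pi.$$
So the last term contributes at most $Cu\sqrt{\tau/n}$ to $\mathrm E[\Xi]$.

For the other term, condition on all the $\chi_i$ and all the $(1-\chi_i)\bar U_iX_i$. The observations with $\chi_i=1$ are then independent draws from the law of $Z$ given $\chi=1$. Apply Lemma C.2 to them, with the remaining terms as the offset. With
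$$\xi=\mathrm E[(1-\chi)\bar UX]-(1-\chi)\bar UX+4\epsilon\chi HX,$$
where $\epsilon$ is an independent Rademacher variable, we obtain
$$\mathrm E[\Xi]\le u\,\mathrm E\big\|(|\mathbb E_n[\xi_i]|-\nu)_+\big\|_2+Cu\sqrt{\tau/n}. \tag{B.11}$$

**Step 4: bounding the linear process.** The vector $\xi$ is centered, and $\|\xi\|_\infty\le Cb$. By (B.8) and (4.1), for large $n$,
$$\mathrm E[\xi_j^2]\le\sigma_j^2+C(\rho+\tau)\le\sigma_j^2+1/\ell.$$
Condition (4.1) also gives $b\eta\ell\to0$. We sum $n\mathrm E[(|\mathbb E_n[\xi_{ij}]|-\nu_j)_+^2]$ over each part of the partition.

- On $J_1$, we have $\nu_j\ge-C\kappa$. Each term is at most $C$, so the sum is at most $Cs$.
- On $J_2$, we have $\sqrt n\nu_j\ge t_n/4$. By Lemma C.1, the sum is at most $Cs\ell^2e^{-c\ell}$.
- On $J_3$, we have $\sqrt n\nu_j\ge t_n-C/\sqrt\ell$, because $c_0\ge1$. By Lemma C.1 and (B.5), the sum is at most $C\Psi(t_n)/\ell\le C\alpha/\sqrt\ell$.

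By (B.11), $\mathrm E[\Xi]\le Cu\sqrt{s/n}$ for large $n$, with $C$ independent of $A$.

**Step 5: conclusion.** With probability at least $1-\varepsilon-o(1)$, (B.10) holds and
$$\Xi+un^{-1/2}\le CAs/(n\varepsilon).$$
By (B.9), on $\|h\|_2=u$ we then have $F(h)\ge(cA^2/2-CA/\varepsilon)s/n$, which is positive for large $A$. By convexity, $\hat h=\hat\theta-\bar\theta$ satisfies $\|\hat h\|_2<u$. Since $F(\hat h)\le0$, (B.10) now gives
$$\|\hat h\|_1\le\frac{CAs}{\varepsilon n\kappa}=\frac{CA}{\varepsilon}\,s\eta .$$
Together with (B.6), this proves (R) and the bound on $\|\hat\theta-\bar\theta\|_2$.

Finally, let $\bar\theta^{(1)}$ be the noiseless estimator with markup one. Adding the two optimality inequalities and using Assumption 4(c), we get
$$c\|\bar\theta-\bar\theta^{(1)}\|_2^2\le C(c_0-1)\eta\|\bar\theta-\bar\theta^{(1)}\|_1.$$
Each of the two vectors is supported on its own set $J_1$, which has at most $Cs$ elements. Hence $\|\bar\theta-\bar\theta^{(1)}\|_2\le C(c_0-1)\rho$, and (4.3) follows. ∎

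*Proof of Corollary 2.* Along subsequences with $s\le\sqrt n$, condition (4.1) holds and Theorem 2 applies. Along subsequences with $s>\sqrt n$, condition (4.2) holds and Theorem 1 applies. ∎

### B.5 Proofs for Section 5

In parts (i) and (ii), Assumption 1 is immediate, with $L$ equal to two plus the absolute value of the noise. Gaussian tail bounds give Assumption 2 with $\mathcal G=\{L\|X\|_\infty\le\ln^2n\}$ and $b=\ln^3n$. In both parts, $\ell\sim\ln p$ and $\eta\asymp\eta_*$. Throughout, $F$ is as in the proof of Proposition 1.

*Proof of Theorem 3(i).* Use half the square loss. Lemma 1 gives $\hat\lambda=(c_0+o_{\mathrm P}(1))\sqrt2\,\eta$. Choose $\gamma>c_0$ with $1-\gamma^2>\limsup\ln s/\ell$. Given the noise, the variables $\sqrt nS_j$ are independent centered normals with common variance $1+o_{\mathrm P}(1)$. So $p^{1-\gamma^2+o_{\mathrm P}(1)}$ of the $|S_j|$ exceed $\gamma\sqrt2\,\eta$.

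Let $\hat\Sigma=\mathbb E_n[X_iX_i^\top]$, so that $\|\hat\Sigma\|_{\rm op}\le2$ w.p.a.1. The first-order conditions give
$$\|\hat\Sigma(\hat\theta-\theta_0)\|_2^2\ge\|(|S|-\hat\lambda)_+\|_2^2\ge p^{1-\gamma^2+o_{\mathrm P}(1)}\eta^2 .$$
The right side divided by $s\eta^2$ tends to infinity. ∎

*Proof of Theorem 3(ii).* Let $p=\lfloor n^{1/4}\rfloor$ and $\theta_0=(1,0,\dots,0)^\top$. Fix $\varepsilon\in(0,1)$, and put $z=(1,\varepsilon,\dots,\varepsilon)^\top$ and $v=z/\|z\|_2$. Each observation has one of two equally likely types, and the type is recorded in $Y$.

- The first type follows the model in part (i), with half the square loss.
- The second type has $X=v$ and loss $|t-v^\top\theta_0|^{3/2}$.

Thus $\mathcal E(\theta_0+\delta)=\frac14\|\delta\|_2^2+\frac12|v^\top\delta|^{3/2}$. The assumptions of CS, including (1.1), hold with $r=8$ and $B_n,\tilde B_n\lesssim\sqrt{\ln n}$. Assumptions 4(a) and 4(c) and condition (4.1) hold as well. All constants are uniform in $\varepsilon$.

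Write $\lambda=\hat\lambda$. Since $\sigma_j^2\to1/2$, Lemma 1 gives $\lambda=(1+o_{\mathrm P}(1))\eta$. Given the types and the noise, the $\sqrt nS_j$ are independent centered normals with variance $1/2+o_{\mathrm P}(1)$. Hence, w.p.a.1, $\|S\|_\infty\le(1+\varepsilon)\lambda$, and there are $N=\lceil\varepsilon^{-2}\rceil$ indices $j\ge2$ with $S_j\le-(1-\varepsilon/4)\lambda$.

Define $\delta$ by $\delta_1=-\lambda/4$, $\delta_j=\lambda/(4\varepsilon N)$ at these indices, and $\delta_j=0$ elsewhere. Then $v^\top\delta=0$ and $\|\delta\|_2^2\le\lambda^2/8$. The Gram matrix of the first type, normalized by $n$, has norm at most one w.p.a.1. Since $S_1=o_{\mathrm P}(\lambda)$,
$$F(\delta)\le\big(\tfrac1{16}-\tfrac14+\tfrac1{16}+o_{\mathrm P}(1)\big)\lambda^2=\big(-\tfrac18+o_{\mathrm P}(1)\big)\lambda^2 .$$

On the other hand, every $\delta$ satisfies $|\delta_1|\le\sqrt p\,|v^\top\delta|+\varepsilon\|\delta\|_1$. So, w.p.a.1, for all $\delta$,
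$$F(\delta)\ge\tfrac13|v^\top\delta|^{3/2}-3\lambda|\delta_1|-\varepsilon\lambda\|\delta\|_1\ge-C(\lambda\sqrt p)^3-4\varepsilon\lambda\|\delta\|_1 .$$
Since $(\lambda\sqrt p)^3=o_{\mathrm P}(\lambda^2)$, the two displays give $\|\hat\theta-\theta_0\|_1\ge\eta/(40\varepsilon)$ w.p.a.1. This holds for every fixed $\varepsilon$, so it also holds for some sequence $\varepsilon_n\to0$. ∎

*Proof of Theorem 3(iii).* Let $m(t,y)=|y-t|$, and let $Y$ be uniform on $[0,1]$ and independent of $X$. Let the $X_j$ be independent, with a fixed bounded log-concave law that has mean zero, variance one and third moment $\mu_3>0$. A standardized triangular law will do. Then $\theta_0=0$, $U=-1$, $|U_\theta|=1$ and $b=O(1)$.

Only the curvature conditions need checking. At $\theta\ne0$, the second derivative of $\mathcal E$ in a unit direction $v$ is $2\mathrm E[(X^\top v)^21\{0<X^\top\theta<1\}]$. A standardized log-concave variable is positive with probability at least $1/e$ and has density at most one (Lovász and Vempala, 2007). For $\|\theta\|_2\le1/4$, it follows that
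$$\mathrm P(0<X^\top\theta<1)\ge1/4,\qquad\mathrm P(|X^\top v|\le1/16)\le1/8.$$
So the second derivative is bounded below, and Assumptions 1, 2 and 4 hold.

Write $\bar X=\mathbb E_n[X_i]$, $\hat\sigma_j^2=\mathbb E_n[X_{ij}^2]$, $t_0=\sqrt{2\ell}$ and $\gamma=\mu_3/10$. Note that $\eta\ell\asymp n^{(3\beta-1)/2}$. Using $1/x\ge2-x$ and Hoeffding's lemma,
$$\mathrm E\exp\big(-t^2/(2\hat\sigma_j^2)\big)\le\exp(-t^2/2+Ct^4/n).$$
At $t=t_0(1+\gamma\eta)$, the expectation of the bootstrap union bound is therefore $o(\alpha)$. Hence $\hat t\le t_0(1+\gamma\eta)$ w.p.a.1.

Cramér's theorem (Petrov, 1975, Chapter VIII) states that, for $t\to\infty$ with $t=o(\sqrt n)$,
$$\ln\mathrm P(\sqrt n\bar X_j>t)=-t^2/2+\mu_3t^3/(6\sqrt n)+O(t^4/n+\ln t).$$
At $t=t_0(1+2\gamma\eta)$, the right side is $-\ell+(\sqrt2\mu_3/3-4\gamma+o(1))\eta\ell\ge-\ell+c\eta\ell$. The expected number of exceedances is thus much larger than $n$. So, w.p.a.1, the set $J$ of the $n$ indices with the largest $\bar X_j$ satisfies $\bar X_j\ge\hat\lambda+\gamma\eta^2$ for all $j\in J$.

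Let $\theta$ equal $w/n$ on $J$ and zero elsewhere. Then $F(\theta)\le-\gamma\eta^2w+\hat R(\theta)$, and
$$\mathrm E[\hat R(\theta)\mid X_1,\dots,X_n]\le\mathbb E_n[(X_i^\top\theta)^2].$$
Given $\bar X$, the columns of the design are independent, and each entry of column $j$ has mean $\bar X_j$. Hence $\mathrm E[(X_i^\top\theta)^2\mid\bar X]\le w^2(C/n+\|\bar X\|_\infty^2)$, and so $\hat R(\theta)\lesssim_{\mathrm P}w^2\eta^2$. For any non-random $w=w_n\downarrow0$, we conclude that $\min F\le-\gamma\eta^2w/2$ w.p.a.1.

Finally, $F(\hat\theta)\ge-(\|\bar X\|_\infty-\hat\lambda)_+\|\hat\theta\|_1$. Lemma 1 and Bernstein's inequality give $(\|\bar X\|_\infty-\hat\lambda)_+=o_{\mathrm P}(\eta)$. Choose $w_n$ to decrease so slowly that this quantity is $o_{\mathrm P}(w_n\eta)$. Then $\|\hat\theta\|_1/\eta\to_{\mathrm P}\infty$. ∎

## Appendix C. Fundamental Tools

**Lemma C.1 (Bernstein Bounds).** *Let $\xi_i\in\mathbb R^p$ be i.i.d. and centered, with $\|\xi_i\|_\infty\le Cb$, $\mathrm E[\xi_{ij}^2]\le\varsigma_j^2\in[c,C]$ and $b\eta\to0$. Then $\|\mathbb E_n[\xi_i]\|_\infty\le C\eta$, both in expectation and w.p.a.1. For $t\asymp\sqrt\ell$,*
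$$\mathrm E\big[(\sqrt n|\mathbb E_n[\xi_{ij}]|-t)_+^2\big]\le\frac C\ell\exp\Big(-\frac{t^2}{2\varsigma_j^2}+Cb\eta\ell\Big).$$

*Proof.* Let $W=\sqrt n\,\mathbb E_n[\xi_{ij}]$. For $0<x\lesssim\sqrt\ell$, Bernstein's bound on the moment generating function reads $\ln\mathrm E[e^{\pm xW}]\le\frac12x^2\varsigma_j^2(1+Cb\eta)$. Taking $x=\sqrt\ell$ and summing over $j$ gives the first claim. For the second, use $y_+^2\le x^{-2}e^{xy}$ with $x=t/\varsigma_j^2$. ∎

The next lemma combines symmetrization with the contraction principle in the form of Meir and Zhang (2003).

**Lemma C.2 (Contraction with an Offset).** *Let the $Z_i$ be independent. Let $\psi_i=\psi(\cdot,Z_i)$ be $H(Z_i)$-Lipschitz with $\psi_i(0)=0$, where $H(Z_i)X_i$ is bounded. For a bounded non-random function $B$ on a bounded set of vectors $h$, and independent Rademacher variables $\epsilon_i$,*
$$\mathrm E\sup_h\Big\{B(h)+\sum_i\big(\mathrm E[\psi_i(X_i^\top h)]-\psi_i(X_i^\top h)\big)\Big\}\le\mathrm E\sup_h\Big\{B(h)+2\sum_i\epsilon_iH(Z_i)X_i^\top h\Big\}.$$

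*Proof.* Introduce an independent copy of the sample, insert random signs, and split $B=B/2+B/2$. This bounds the left side by $\mathrm E\sup_h\{B(h)+2\sum_i\epsilon_i\psi_i(X_i^\top h)\}$.

Now average over one sign $\epsilon_i$, and collect all other terms in $B_i$. The result is
$$\tfrac12\sup_{h,h'}\big\{B_i(h)+B_i(h')+2\psi_i(X_i^\top h)-2\psi_i(X_i^\top h')\big\}.$$
Bound the difference by $2H(Z_i)|X_i^\top(h-h')|$. The absolute value can be dropped, by symmetry in $h$ and $h'$. Repeat for each $i$. ∎

**Lemma C.3 (Gaussian Quantiles).** *Suppose that $\sigma_j^2=\Gamma_{jj}\ge c$ and $\|\Gamma\|_{\rm op}\le C$. Let $V\sim N(0,\hat\Gamma)$, let $\hat t$ be the $(1-\alpha)$-quantile of $\|V\|_\infty$, and let $\Delta=\max_{j,k}|\hat\Gamma_{jk}-\Gamma_{jk}|$. If $\Delta$ and $\alpha$ are below a small constant, then $|\hat t-t_n|\le C(1+\sqrt{\Delta\ell})$. If also $\Delta\ell\le1$, then $|\hat t-t_n|\le C/\sqrt\ell$.*

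*Proof.* Let $t_B$ be the Bonferroni level for $\hat\Gamma$. Then $|t_B-t_n|\le C\Delta t_n$, and $\hat t\le t_B$ by the union bound. It remains to bound $\hat t$ from below. We use the normal hazard bounds $x\le-\frac{d}{dx}\ln\bar\Phi(x)\le x+1$ for $x\ge0$.

For $t\in[t_B/2,t_B]$, put $x_j=t/\hat\Gamma_{jj}^{1/2}\asymp\sqrt\ell$, $E_j=\{|V_j|>t\}$, $\pi_j=\mathrm P(E_j)$ and $\mu=\sum_j\pi_j$. Let $x^*=\max_jx_j+2\sqrt\ell$, and let $r_{jk}$ be the correlation of $V_j$ and $V_k$. Regressing $V_k$ on $V_j$ gives
$$\mathrm P(E_k\mid E_j)\le e^{-2\ell}+\mathrm P\big(|N(0,1)|>x_k-|r_{jk}|x^*\big).$$
If $|r_{jk}|$ is below a small constant, the last probability is at most $\min\{e^{-c\ell},\pi_ke^{C|r_{jk}|\ell}\}$.

Now $|r_{jk}|\le C(|\Gamma_{jk}|+\Delta)$ and $\sum_k\Gamma_{jk}^2\le C$. For each $j$, at most $C$ indices $k$ have $|r_{jk}|$ above the small constant, and at most $C\ell^2$ have $|\Gamma_{jk}|>1/\ell$. Treating these two groups and the remaining indices separately, we get
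$$\sum_k\mathrm P(E_k\mid E_j)\le C+Ce^{C\Delta\ell}\mu.$$
The second-moment inequality therefore gives
$$\mathrm P(\|V\|_\infty>t)\ge\frac{\mu}{C+Ce^{C\Delta\ell}\mu}. \tag{C.1}$$

Suppose first that $\Delta\ell\le1$. At $t=t_B-A/\sqrt\ell$, we have $\mu\ge e^{cA}\alpha$. For a large constant $A$ and small $\alpha$, the right side of (C.1) exceeds $\alpha$. So $\hat t\ge t_B-A/\sqrt\ell$, which proves the second claim.

In general, (C.1) gives $\mathrm P(\|V\|_\infty>t_B)\ge c\alpha e^{-C\Delta\ell}$. The Gaussian isoperimetric inequality gives, for $x\ge0$,
$$\mathrm P(\|V\|_\infty>\hat t+x)\le\bar\Phi\big(\bar\Phi^{-1}(\alpha)+cx\big)\le\alpha e^{-c^2x^2/2}.$$
Taking $x=t_B-\hat t$ yields $x\le C(1+\sqrt{\Delta\ell})$, which proves the first claim. ∎
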